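\documentclass[conference]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newcommand{\vect}[1]{\mathbf{#1}}
\def\tr{\mathrm{tr}}
\def\Ht{\mathrm{H}}
\def\E{\mathbb{E}}
\def\CN{\mathcal{N}_{\mathbb{C}}}

\begin{document}

\title{Two Gaussian Integrals Show That Pilot Contamination Does Not Limit Massive MIMO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Massive MIMO (multiple-input multiple-output) networks reuse pilot sequences, and the resulting pilot contamination was long thought to cap the spectral efficiency. Bj\"ornson, Hoydis, and Sanguinetti proved that the SINR of MMSE combining instead tends to infinity almost surely with the number of antennas, if the pilot-sharing users have asymptotically linearly independent covariance matrices. Their proof rests on the trace lemma of random matrix theory. We give a short, self-contained proof that uses no concentration result and no matrix inversion lemma. One Gaussian integral over the interferer's data symbol, and another over the pilot observation, show that the mean of $\exp(-\mathrm{SINR})$ is exponentially small in the number of antennas. The theorem follows for both users under the original assumptions, together with an exponential outage bound.
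\end{abstract}

\section{Introduction}

In Massive MIMO, a base station (BS) with $M$ antennas separates its user equipments (UEs) by means of channel estimates obtained from pilots. UEs that share a pilot have correlated estimates. Marzetta showed that, with uncorrelated fading and maximum ratio combining, this keeps the spectral efficiency (SE) bounded as $M\to\infty$ \cite{Marzetta}. Bj\"ornson, Hoydis, and Sanguinetti later showed that the bound disappears when minimum mean squared error (MMSE) combining is used and the covariance matrices are asymptotically linearly independent. The signal-to-interference-plus-noise ratio (SINR) then diverges almost surely (a.s.) \cite[Th.~1]{BHS17}.

The proof in \cite{BHS17} uses the matrix inversion lemma to write the SINR as a rational function of three random quadratic forms. It finds the a.s.\ behavior of each form from the trace lemma \cite[Th.~3.4]{Couillet}, which is itself proved by a higher-moment estimate, and then passes to the limit in the quotient. The multicell and distributed extensions in \cite{BHS18,SBH18} follow this route; see \cite{SBH20} for a tutorial. A second line of work analyzes combiners that are linear in the pilot observation. The bilinear equalizer of \cite{Neumann} gives an unbounded SE through a deterministic effective SINR, but this does not yield a.s.\ divergence of the instantaneous SINR. The recent work \cite{DISC} obtains such divergence for a bilinear combiner, again from the trace lemma. In fact, every proof of the a.s.\ statement that we know of relies on that lemma.

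In this paper, we bound a single expectation instead. The SINR is the exponent in the Gaussian density of the interference plus noise. Conditioning on the interferer's data symbol makes this exponent quadratic in the pilot observation, which can then be integrated out exactly. No quadratic form has to converge, and no quotient of limits appears. Section~\ref{sec:two} states the two-user result, whose entire proof is in Appendices~A and~B. Section~\ref{sec:multi} applies the same argument to a multicell network.

The ingredients are classical. Linearizing an exponent with an auxiliary Gaussian variable is the Hubbard--Stratonovich device \cite{Hubbard}, and averaging a Gaussian exponential to get a determinant is familiar from space-time coding \cite{Tarokh}. The closest use that we know of is \cite[Lemma~1]{Moustakas}, which expresses the moment generating function of the MMSE SINR through determinants. It requires the desired channel to be independent of the interfering ones, which fails under pilot contamination. The norm comparison and the Gram matrix in Appendix~A are borrowed from \cite{BHS17,Neumann}.

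\textit{Notation:} We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_2$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, and $\preceq$ for the positive semi-definite order. The distribution $\CN(\vect m,\vect C)$ on $\mathbb C^N$ has the density $\pi^{-N}e^{-(\vect z-\vect m)^{\Ht}\vect C^{-1}(\vect z-\vect m)}/\det\vect C$. A subscript on $\E$ names the variable being averaged.

\section{Unbounded SINR in a Two-User Scenario}
\label{sec:two}

We adopt the uplink model of \cite{BHS17}. Two UEs have independent channels $\vect h_k\sim\CN(\vect 0,\vect R_k)$ in $\mathbb C^M$, for $k=1,2$, and the BS knows $\vect R_1$ and $\vect R_2$. The pilot and data signal-to-noise ratios $\rho^{\rm tr},\rho>0$ are fixed. Nothing is assumed about how the channels for different values of $M$ are related.

\subsection{Channel Estimation}

The UEs send the same pilot, so the BS observes $\vect h_1+\vect h_2$ in white Gaussian noise. This observation has the covariance matrix
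\begin{equation}
\vect Q=\vect R_1+\vect R_2+\frac{1}{\rho^{\rm tr}}\vect I
\end{equation}
and can be written as $\vect Q^{1/2}\vect g$ with $\vect g\sim\CN(\vect 0,\vect I_M)$. The MMSE channel estimates are
\begin{equation}
\hat{\vect h}_k=\vect R_k\vect Q^{-1/2}\vect g,\qquad k=1,2.
\end{equation}
Their error covariance matrices $\vect C_k=\vect R_k-\vect R_k\vect Q^{-1}\vect R_k$ satisfy $\vect 0\preceq\vect C_k\preceq\vect R_k$.

\subsection{Data Detection}

Let $\vect Z=\vect C_1+\vect C_2+\rho^{-1}\vect I$. MMSE combining gives UE~1 the instantaneous SINR
\begin{equation}\label{eq:sinr}
\gamma_1=\max_{\vect v\neq\vect 0}\frac{|\vect v^{\Ht}\hat{\vect h}_1|^2}{|\vect v^{\Ht}\hat{\vect h}_2|^2+\vect v^{\Ht}\vect Z\vect v}
=\hat{\vect h}_1^{\Ht}\big(\hat{\vect h}_2\hat{\vect h}_2^{\Ht}+\vect Z\big)^{-1}\hat{\vect h}_1
\end{equation}
and $\gamma_2$ is obtained by exchanging the indices. The SE is $\mathsf{SE}_k=\E\{\log_2(1+\gamma_k)\}$. With the whitened quantities
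\begin{equation}
\vect A_k=\vect Z^{-1/2}\vect R_k\vect Q^{-1/2},\qquad \vect a_k=\vect A_k\vect g
\end{equation}
the SINR becomes
\begin{equation}\label{eq:white}
\gamma_1=\vect a_1^{\Ht}\big(\vect I+\vect a_2\vect a_2^{\Ht}\big)^{-1}\vect a_1 .
\end{equation}
The two hypotheses are exactly those of \cite{BHS17}.

\begin{assumption}\label{as1}
For $k=1,2$, $\liminf_M\frac1M\tr(\vect R_k)>0$ and $\limsup_M\|\vect R_k\|_2<\infty$.
\end{assumption}

\begin{assumption}\label{as2}
With $\vect D_\lambda=\vect R_1-\lambda\vect R_2$,
\begin{equation}\label{eq:as2}
\liminf_M\,\min_{\lambda\in\mathbb R}\frac1M\tr\big(\vect Q^{-1}\vect D_\lambda\vect Z^{-1}\vect D_\lambda\big)>0 .
\end{equation}
\end{assumption}

Our main result contains \cite[Th.~1]{BHS17}.

\begin{theorem}\label{th1}
Under Assumptions~\ref{as1} and~\ref{as2}, there are constants $c,C>0$ such that, for $k=1,2$ and all large $M$,
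\begin{equation}\label{eq:main}
\E\{e^{-\gamma_k}\}\le CMe^{-cM}.
\end{equation}
Moreover, a.s.\ $\gamma_k\ge cM/2$ for all large $M$. In particular, $\gamma_k\to\infty$ a.s.\ as $M\to\infty$.
\end{theorem}
\begin{IEEEproof}
See Appendix~B.
\end{IEEEproof}

Markov's inequality turns \eqref{eq:main} into the outage bound $\Pr(\gamma_k\le t)\le CMe^{t-cM}$. Taking $t=cM/2$ gives $\mathsf{SE}_k\ge\log_2M-O(1)$, so the SE is unbounded too.

\subsection{Interpretation and Generality}

The proof compares the two channel estimates along one direction $\vect a_1-\lambda\vect a_2$ at a time, where $\lambda\sim\CN(0,1)$ plays the role of the symbol sent by UE~2. For fixed $\lambda$, this vector is Gaussian and is spread over a number of dimensions proportional to $M$, so it is very unlikely to be short. Averaging over $\lambda$ accounts for the fact that the best-matching $\lambda$ depends on $\vect g$.

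As a by-product, the proof in \cite{BHS17} identifies the slope at which the SINR grows. The slope is not part of the theorem, but our method recovers it as well.

\begin{corollary}\label{cor1}
Under Assumptions~\ref{as1} and~\ref{as2}, $\gamma_1/M-\delta\to0$ a.s., where $\delta=\min_{\lambda\in\mathbb C}\frac1M\|\vect A_1-\lambda\vect A_2\|_F^2$.
\end{corollary}
\begin{IEEEproof}
See Appendix~C.
\end{IEEEproof}

The central inequality of the proof, \eqref{eq:key} below, holds for every $M$ and all covariance matrices. It therefore also covers cases in which the slope vanishes.

\begin{example}
As in \cite[Ex.~1]{BHS17}, let $\vect R_1=\mathrm{diag}(2\vect I_N,\vect I_{M-N})$ and $\vect R_2=\vect I_M$, with $N\le M/2$. Assumption~\ref{as2} fails if $N/M\to0$. However, for every $\lambda\in\mathbb C$, either $|2-\lambda|\ge1/2$ or $|1-\lambda|\ge1/2$. The diagonal matrix $\vect A_1-\lambda\vect A_2$ thus has at least $N$ entries of modulus at least $1/(2\kappa)$, where $\kappa$ is the constant from Appendix~A. Then \eqref{eq:key} gives
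\begin{equation}
\E\{e^{-\gamma_1}\}\le(1+\kappa^4M)\Big(1+\frac{1}{4\kappa^2}\Big)^{-N}.
\end{equation}
This is summable in $M$ if $N/\ln M\to\infty$, in which case $\gamma_1\to\infty$ a.s.
\end{example}

\section{Unbounded SINR in a Multicell Scenario}
\label{sec:multi}

Consider $L$ cells with $K$ UEs each, where $L$ and $K$ are fixed. There are $K$ orthogonal pilots, and UE~$i$ of every cell sends pilot~$i$. The channels are independent, and the one from UE~$i$ in cell~$l$ to BS~$j$ is $\CN(\vect 0,\vect R_{jli})$. Its MMSE estimate is
\begin{equation}
\hat{\vect h}_{jli}=\vect R_{jli}\vect Q_{ji}^{-1/2}\vect g_i,\qquad
\vect Q_{ji}=\sum_{l=1}^L\vect R_{jli}+\frac1{\rho^{\rm tr}}\vect I
\end{equation}
where $\vect g_1,\ldots,\vect g_K$ are independent $\CN(\vect 0,\vect I_M)$ vectors. Let $\vect Z_j$ be $\rho^{-1}\vect I$ plus the sum of the $LK$ error covariance matrices. Multicell MMSE combining gives UE~$k$ in cell~$j$ the SINR
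\begin{equation}
\gamma_{jk}=\hat{\vect h}_{jjk}^{\Ht}\Bigg(\sum_{(l,i)\ne(j,k)}\hat{\vect h}_{jli}\hat{\vect h}_{jli}^{\Ht}+\vect Z_j\Bigg)^{-1}\hat{\vect h}_{jjk}.
\end{equation}
Its divergence was established in \cite{BHS18}. We add an exponential bound, with linear independence formulated as in \cite{Neumann}.

\begin{theorem}\label{th2}
Suppose that $\limsup_M\|\vect R_{jli}\|_2<\infty$ for all $l,i$, and that
\begin{equation}\label{eq:multi}
\liminf_M\min_{\vect x\in\mathbb R^L,\ \|\vect x\|=1}\frac1M\bigg\|\sum_{l=1}^Lx_l\vect R_{jlk}\bigg\|_F^2>0.
\end{equation}
Then there are $c,C>0$ such that $\E\{e^{-\gamma_{jk}}\}\le CM^{LK-1}e^{-cM}$ for all large $M$. Moreover, a.s.\ $\gamma_{jk}\ge cM/2$ for all large $M$.
\end{theorem}
\begin{IEEEproof}
See Appendix~D.
\end{IEEEproof}

\section{Conclusion}

The unbounded growth of the MMSE SINR under pilot contamination can be proved without random matrix theory. Averaging first over the interfering symbols and then over the pilot observation bounds $\E\{e^{-\gamma}\}$ by a polynomial in $M$ times the average of an inverse determinant. Asymptotic linear independence makes that determinant exponentially large. Almost sure divergence and an exponential outage bound follow at once.

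\section*{Appendix A: Useful Results}

From here on, $M$ is sufficiently large. By Assumption~\ref{as1} and $\vect 0\preceq\vect C_k\preceq\vect R_k$, there is a constant $\kappa\ge1$ such that $\|\vect R_k\|_2\le\kappa$ and all eigenvalues of $\vect Q$ and $\vect Z$ lie in $[1/\kappa,\kappa]$. The map $\vect D\mapsto\vect Z^{-1/2}\vect D\vect Q^{-1/2}$ therefore changes the spectral and Frobenius norms by a factor between $1/\kappa$ and $\kappa$. In particular, $\|\vect A_k\|_2\le\kappa^2$ and $\|\vect A_k\|_F^2\le\kappa^4M$.

Assumption~\ref{as2} concerns only UE~1 and real coefficients. The next lemma restates it for both UEs and complex coefficients.

\begin{lemma}\label{lem1}
Under Assumptions~\ref{as1} and~\ref{as2}, there is a constant $\mu>0$ such that, for all $\vect x\in\mathbb C^2$, the matrix $\vect T=x_1\vect A_1+x_2\vect A_2$ satisfies
\begin{equation}
\|\vect T\|_F^2\ge\mu M\|\vect x\|^2,\qquad\|\vect T\|_2^2\le2\kappa^4\|\vect x\|^2 .
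\end{equation}
\end{lemma}
\begin{IEEEproof}
The second bound follows from the triangle inequality. For the first, let $\vect G$ be the $2\times2$ Gram matrix with entries $G_{ik}=\frac1M\tr(\vect R_i\vect R_k)$. It is real because the $\vect R_k$ are Hermitian, so
\begin{equation}
\det\vect G=G_{22}\,\min_{\lambda\in\mathbb R}\frac1M\|\vect D_\lambda\|_F^2 .
\end{equation}
Both factors are bounded away from zero. Indeed, $G_{22}\ge(\frac1M\tr\,\vect R_2)^2$, and the trace in \eqref{eq:as2} equals $\|\vect Z^{-1/2}\vect D_\lambda\vect Q^{-1/2}\|_F^2\le\kappa^2\|\vect D_\lambda\|_F^2$. The smallest eigenvalue of $\vect G$ is at least $\det\vect G/\tr\,\vect G\ge\det\vect G/(2\kappa^2)$, so it is bounded away from zero as well. Finally, $\|\vect T\|_F^2\ge\kappa^{-2}M\,\vect x^{\Ht}\vect G\vect x$.
\end{IEEEproof}

\section*{Appendix B: Proof of Theorem~\ref{th1}}

Since Lemma~\ref{lem1} is symmetric in the UEs, it suffices to treat $k=1$.

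Fix $\vect g$, and let $\lambda\sim\CN(0,1)$ and $\vect w\sim\CN(\vect 0,\vect I_M)$ be independent. The vector $\lambda\vect a_2+\vect w$ is $\CN(\vect 0,\vect I+\vect a_2\vect a_2^{\Ht})$, and it is $\CN(\lambda\vect a_2,\vect I)$ when $\lambda$ is given. This yields two continuous expressions for its density. Equating them at the point $\vect a_1$ and using \eqref{eq:white} gives
\begin{equation}\label{eq:first}
\frac{e^{-\gamma_1}}{1+\|\vect a_2\|^2}=\E_\lambda\big\{e^{-\|\vect a_1-\lambda\vect a_2\|^2}\big\}.
\end{equation}

Now fix $\lambda$, and set $\vect T=\vect A_1-\lambda\vect A_2$ and $\vect S=\vect I+\vect T^{\Ht}\vect T$. The density of $\vect g$, multiplied by $e^{-\|\vect T\vect g\|^2}$, is the density of $\CN(\vect 0,\vect S^{-1})$ divided by $\det\vect S$. Hence,
\begin{equation}\label{eq:second}
\E_{\vect g}\big\{(1+\|\vect a_2\|^2)e^{-\|\vect T\vect g\|^2}\big\}=\frac{1+\tr(\vect A_2\vect S^{-1}\vect A_2^{\Ht})}{\det\vect S}.
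\end{equation}
The integrands are non-negative, so the two averages may be exchanged. As $\vect S^{-1}\preceq\vect I$, \eqref{eq:first} and \eqref{eq:second} give
\begin{equation}\label{eq:key}
\E\{e^{-\gamma_1}\}\le\big(1+\|\vect A_2\|_F^2\big)\,\E_\lambda\{1/\det\vect S\}.
\end{equation}

Apply $\ln(1+u)\ge u/(1+u)$ to the eigenvalues of $\vect T^{\Ht}\vect T$, and then Lemma~\ref{lem1} with $\vect x=(1,-\lambda)$. Since $\|\vect x\|\ge1$, we obtain for every $\lambda$
\begin{equation}\label{eq:det}
\ln\det\vect S\ge\frac{\|\vect T\|_F^2}{1+\|\vect T\|_2^2}\ge\frac{\mu M}{3\kappa^4}.
\end{equation}
This proves \eqref{eq:main} with $c=\mu/(3\kappa^4)$ and $C=2\kappa^4$. Consequently, the series $\sum_Me^{cM/2-\gamma_1}$ has a finite mean. Its terms thus tend to zero a.s., and $\gamma_1\ge cM/2$ for all large $M$. \hfill$\blacksquare$

\section*{Appendix C: Proof of Corollary~\ref{cor1}}

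We have $\delta\le\kappa^4$. By Lemma~\ref{lem1}, every linear combination $\vect T$ of $\vect A_1$ and $\vect A_2$ satisfies $\|\vect T\|_2^2\le\eta\|\vect T\|_F^2/M$, where $\eta=2\kappa^4/\mu$. Fix $0<s\le1/(2\eta\kappa^4)$ and put $\epsilon=s\eta\kappa^8$.

For the lower bound, repeat Appendix~B with $\sqrt s\vect A_1$ in place of $\vect A_1$, which turns $\gamma_1$ into $s\gamma_1$. Now $\|\vect T\|_F^2\ge sM\delta$ for every $\lambda$. Since $u/(1+\eta u/M)$ increases with $u$, the first inequality in \eqref{eq:det} gives
\begin{equation}
\ln\det\vect S\ge\frac{sM\delta}{1+s\eta\delta}\ge sM(\delta-\epsilon).
\end{equation}
By \eqref{eq:key}, the means of $e^{s(M(\delta-2\epsilon)-\gamma_1)}$ are summable. Thus, a.s.\ $\gamma_1\ge M(\delta-2\epsilon)$ for all large $M$.

For the upper bound, let $\lambda_0$ attain the minimum in $\delta$ and set $\vect T=\vect A_1-\lambda_0\vect A_2$. Lemma~\ref{lem1} gives $|\lambda_0|^2\le\kappa^4/\mu$. Inserting $\hat{\vect h}_1=\lambda_0\hat{\vect h}_2+\vect Z^{1/2}\vect T\vect g$ into the quotient in \eqref{eq:sinr} and using the Cauchy--Schwarz inequality gives $\gamma_1\le|\lambda_0|^2+\|\vect T\vect g\|^2$. Since $s\|\vect T\|_2^2\le s\eta\delta\le1/2$, and $-\ln(1-u)\le u+u^2$ on $[0,1/2]$,
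\begin{equation}
\E\big\{e^{s\|\vect T\vect g\|^2}\big\}=\frac1{\det(\vect I-s\vect T^{\Ht}\vect T)}\le e^{sM(\delta+\epsilon)}.
\end{equation}
Summability again shows that a.s.\ $\|\vect T\vect g\|^2\le M(\delta+2\epsilon)$ for all large $M$. Letting $s\to0$ along a sequence completes the proof. \hfill$\blacksquare$

\section*{Appendix D: Proof of Theorem~\ref{th2}}

Choose $\kappa$ as in Appendix~A for the matrices $\vect R_{jli}$, $\vect Q_{ji}$, and $\vect Z_j$. Let $\vect A_{li}=\vect Z_j^{-1/2}\vect R_{jli}\vect Q_{ji}^{-1/2}$ and $\vect a_{li}=\vect A_{li}\vect g_i$, and stack the $\vect g_i$ into $\vect g$. Let $\vect H$ have the $n=LK-1$ columns $\vect a_{li}$ with $(l,i)\ne(j,k)$. Computing the density of $\vect H\boldsymbol\lambda+\vect w$ as in \eqref{eq:first}, with $\boldsymbol\lambda\sim\CN(\vect 0,\vect I_n)$, gives
\begin{equation}
e^{-\gamma_{jk}}=\det(\vect I+\vect H\vect H^{\Ht})\,\E_{\boldsymbol\lambda}\big\{e^{-\|\vect a_{jk}-\vect H\boldsymbol\lambda\|^2}\big\}.
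\end{equation}
The determinant is at most $p(\vect g)=(1+L\kappa^4\|\vect g\|^2)^n$. As $\|\vect g\|^2$ is a sum of $KM$ unit exponential variables, Minkowski's inequality gives $\E\{p(\vect g)\}=O(M^n)$.

For fixed $\boldsymbol\lambda$, write $\vect a_{jk}-\vect H\boldsymbol\lambda=\vect T\vect g$ with $\vect T=[\vect T_1\,\cdots\,\vect T_K]$, and let $\vect S=\vect I+\vect T^{\Ht}\vect T$. As in \eqref{eq:second},
\begin{equation}
\E_{\vect g}\big\{p(\vect g)e^{-\|\vect T\vect g\|^2}\big\}=\frac{\E\{p(\vect S^{-1/2}\vect g)\}}{\det\vect S}\le\frac{\E\{p(\vect g)\}}{\det\vect S}.
\end{equation}
Moreover, $\det\vect S=\det(\vect I+\vect T\vect T^{\Ht})\ge\det(\vect I+\vect T_k\vect T_k^{\Ht})$, where $\vect T_k=\sum_lx_l\vect A_{lk}$ with $x_j=1$. The Gram matrix of $\vect R_{j1k},\ldots,\vect R_{jLk}$ is real, so \eqref{eq:multi} extends to complex $\vect x$. Therefore, $\|\vect T_k\|_F^2\ge\mu M\|\vect x\|^2$ for some constant $\mu>0$, while $\|\vect T_k\|_2^2\le L\kappa^4\|\vect x\|^2$. The argument in \eqref{eq:det} gives $\ln\det\vect S\ge cM$ with $c=\mu/((L+1)\kappa^4)$. Averaging over $\boldsymbol\lambda$ and summing over $M$, as in Appendix~B, proves both claims. \hfill$\blacksquare$

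\end{document}
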